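\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\proj}{\mathbb P}
\newcommand{\Ol}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\cone}{NE}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\pf}{{\bf Proof.}\quad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Fano manifolds of Mukai defect two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Fano manifold of Picard number $\rho\ge3$, pseudoindex at least $r\ge2$ and dimension at most $\rho(r-1)+2$ is either a product or a member of one of eight families of dimension $3r-1$.
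\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a {\sf Fano manifold}, that is, a smooth complex projective variety with $-K_X$ ample. Its {\sf index} is the greatest integer dividing $-K_X$ in the Picard group, and its {\sf pseudoindex} $i_X$ is the least degree of $-K_X$ on a rational curve. Fix an integer $r\ge2$. If $i_X\ge r$, we call
$$\dim X-\rho_X(r-1)$$
the {\sf Mukai defect} of $X$. It is additive on products.

The generalized Mukai conjecture \cite{BCDD}, recently proved in \cite{OAI}, says that the defect is nonnegative and vanishes only for powers of $\proj^{r-1}$. Manifolds of defect one were classified by K.~Fujita \cite{KF} when $\rho_X\le3$ or $\dim X\le5$, and by Li \cite{Li} in general. In defect two, if $r$ divides the index, one finds the del Pezzo manifolds \cite{Fu2} for $\rho_X=1$ and the manifolds of middle index \cite{Wi} for $\rho_X=2$.

The first case of defect two with $\rho_X\ge3$ is that of fivefolds with $r=2$. Their cones of curves were described in \cite{CO1}. Novelli and Occhetta \cite[Theorem 1.1]{NO} classified those which have index two and are $\proj^1$-bundles, and found five which are not products; their study of the ruled case with $\rho_X=2$ was completed by Kanemitsu \cite{Ka}. Chierici and Occhetta \cite{CO2} classified the fivefolds of index two which are smooth blow-ups. Here we extend \cite[Theorem 1.1]{NO} to every dimension and every $r$. We assume neither a ruling nor a blow-up structure, and we replace the index by the pseudoindex.

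After the preliminaries of section \ref{back}, we construct families of rational curves of small degree in section \ref{short} and use them in section \ref{conesec} to find the cone of curves. Section \ref{recog} contains a criterion for being a product and its consequences for the Hilbert polynomial. The last two sections carry out the classification.

To state it, let $X_\Lambda\to\proj^{3r-1}$ be the blow-up of a linear subspace $\Lambda$ of dimension $2r-2$. Let $X_\Pi\subset\proj^r\times\proj^{2r}$ be the divisor $x_0y_0+\dots+x_ry_r=0$, and let $\Pi\subset\proj^{2r}$ be the subspace $y_0=\dots=y_r=0$.

\begin{theorem}\label{main}
Let $r\ge2$ and let $X$ be a Fano manifold with $i_X\ge r$, $\rho_X\ge3$ and
$$\dim X\le\rho_X(r-1)+2 .$$
Then either $X$ is a product of two Fano manifolds of positive dimension, or it is one of the following:
\begin{enumerate}
\item the fiber product over $\proj^{r+1}$ of two copies of $\proj_{\proj^{r+1}}(\Ol^{\oplus r-1}\oplus\Ol(1))$;
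\item the blow-up of $X_\Lambda$ along the inverse image of a linear $\proj^{r-2}\subset\Lambda$;
\item the blow-up of $X_\Lambda$ along the inverse image of a linear $\proj^{2r-2}$ which, together with $\Lambda$, spans $\proj^{3r-1}$;
\item $\proj_{\proj^r\times\proj^r}(\Ol^{\oplus r-1}\oplus\Ol(1,1))$;
\item the blow-up of $X_\Pi$ along the inverse image of a linear $\proj^{r-2}\subset\Pi$;
\item the blow-up of $X_\Pi$ along the inverse image of a linear $\proj^{r-1}\subset\proj^{2r}$ disjoint from $\Pi$;
\item a smooth divisor of degree $(1,1,1)$ in $\proj^r\times\proj^r\times\proj^r$;
\item a smooth complete intersection of divisors of degrees $(1,1,0)$ and $(0,1,1)$ in $\proj^r\times\proj^{r+1}\times\proj^r$.
\end{enumerate}
Conversely, these are Fano manifolds of dimension $3r-1$, index $r$ and Picard number three, and none of them is a product.
\end{theorem}

For $r=2$, cases (1)--(5) are the fivefolds of \cite{NO}, and case (6) belongs to the classification of \cite{CO2}. Splitting $X$ into factors and using \cite{OAI,Li} for those of defect at most one, we obtain the complete list for the index.

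\begin{corollary}
Let $X$ be a Fano manifold of index divisible by $r\ge2$ and of dimension $\rho_X(r-1)+2$. Then $X\simeq(\proj^{r-1})^s\times X_0$ with $s\ge0$, where $X_0$ is one of the following:
\begin{enumerate}
\item a del Pezzo manifold of dimension $r+1$ and Picard number one (see \cite{Fu2});
\item a Fano manifold of dimension $2r$, index $r$ and Picard number two (see \cite{Wi});
\item a product of two factors, each equal to $\mathbb Q^r$ (if $r\ge3$), to $\proj(T\proj^r)$ or to $\proj_{\proj^r}(\Ol^{\oplus r-1}\oplus\Ol(1))$;
\item one of the manifolds (1)--(8) of theorem \ref{main}.
\end{enumerate}
\end{corollary}

It also follows that a Fano manifold with $i_X\ge2$ and $\rho_X\le4$ which is not a product satisfies $\rho_X\,i_X\le\dim X+1$. We have not been able to decide whether this holds for every Picard number.

The proof uses the preprints \cite{OAI} and \cite{Li}, through theorem \ref{mukai} and lemma \ref{quantum} only. Reading the geometry off the zeros of the Hilbert polynomial goes back to \cite{KO}. Watanabe \cite{Wa} uses it in several variables to split off factors when $-K_X$ is given as a suitable combination of nef line bundles. In our setting such line bundles are not given and have to be constructed.

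\section{Background material}\label{back}

\subsection{Contractions and projective spaces}

\begin{proposition}\label{contr}
Let $\varphi:X\to Y$ be the contraction of an extremal ray of length $l$ of a Fano manifold.
\begin{itemize}
\item[(a)] (Ionescu--Wi\'sniewski, see \cite[IV.2.6]{Ko2}) Every component $F$ of a nontrivial fiber satisfies $\dim\Exc(\varphi)+\dim F\ge\dim X+l-1$.
\item[(b)] \cite[Theorem 5.1]{AO} If $\varphi$ is divisorial and its nontrivial fibers have dimension $l$, then $Y$ is smooth and $\varphi$ is the blow-up of a smooth subvariety of codimension $l+1$.
\item[(c)] \cite[Theorem 1.3]{HN}, \cite[Lemme 2.5]{BCDD} If $\varphi$ is of fiber type and all its fibers have dimension $l-1$, then $\varphi$ is smooth with fibers $\proj^{l-1}$, and $Y$ is a Fano manifold with $i_Y\ge i_X$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{pn}
\hfill
\begin{itemize}
\item[(a)] \cite{CMS} A Fano manifold with $i_X>\dim X$ is a projective space.
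\item[(b)] \cite{KO,Fu2} A polarized variety $(Z,L)$ of dimension $\nu$ with $L^\nu=1$ and $h^0(L)\ge\nu+1$ is $(\proj^\nu,\Ol(1))$.
\item[(c)] \cite[Lemma 2.12]{Fu1} An equidimensional morphism from a polarized manifold $(X,L)$ onto a normal variety, with general fiber $(\proj^s,\Ol(1))$, is the projectivization of a vector bundle with tautological bundle $L$.
\end{itemize}
\end{proposition}

We set $B_r=\proj_{\proj^r}(\Ol^{\oplus r-1}\oplus\Ol(1))$. It is the blow-up of $\proj^{2r-1}$ along a linear $\proj^{r-2}$.

\begin{theorem}[{\cite[Theorem 1.1]{OAI}, \cite[Theorem 4.1]{Li}}]\label{mukai}
Let $G$ be a Fano manifold with $i_G\ge r\ge2$ and $\rho_G\ge s\ge1$. If $\dim G=s(r-1)$, then $G\simeq(\proj^{r-1})^s$. If $\dim G=s(r-1)+1$, then either $G$ is homogeneous or $G\simeq B_r\times(\proj^{r-1})^{s-2}$.
\end{theorem}

\begin{lemma}\label{disjoint}
Let $D,D'$ be disjoint prime divisors on a Fano manifold $X$ with $i_X\ge2$. Then $X$ is covered by a family of rational curves of anticanonical degree two on which both $D$ and $D'$ are positive.
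\end{lemma}

\pf By \cite[Theorem 1.2]{Ca2}, the presence of disjoint prime divisors forces a smooth $\proj^1$-fibration $X\to Y$, with $Y$ Fano and $i_Y\ge2$ (or $Y$ a point). As $D$ and $D'$ are disjoint, either both dominate $Y$, and we take the fibers, or both are pullbacks. In the second case take, by induction, a family as required on $Y$. The ruled surface $\mathbb F_e$ over the normalization of a member has a section of degree $2-e$ with respect to $-K_X$. Thus $e=0$, and the minimal sections give the family on $X$. \qed

\begin{lemma}\label{finite}
Let $f$ be a finite morphism from a variety $Y$ to a product of projective spaces, such that one of the multidegrees of $Y$ is $1$. Then $f$ is birational onto its image. If $f(Y)$ lies in a complete intersection $W$ with the same multigraded Hilbert polynomial as $Y$, then $f:Y\to W$ is an isomorphism.
\end{lemma}

\pf The degree of $f$ divides every multidegree. The scheme $W$ is Cohen--Macaulay and has the degree of $f(Y)$, so $W=f(Y)$. The cokernel of $\Ol_W\hookrightarrow f_*\Ol_Y$ has zero Hilbert polynomial. \qed

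\medskip
In particular, if $Y$ has the Hilbert polynomial of a divisor of degree $(1,\dots,1)$, then $f$ identifies it with such a divisor.

\subsection{Chains of rational curves}
We use the terminology of \cite{Ko2}. Let $X$ be a Fano manifold of dimension $n$. For a closed subset $T$, we denote by $N_1(T)\subset N_1(X)$ the span of the curves of $T$.

Unsplit families $V^1,\dots,V^h$ define the rc$(V^1,\dots,V^h)$-fibration \cite[IV.4.16]{Ko2}. This is a proper morphism $\pi:X^0\to Z^0$ on a dense open subset of $X$, whose fibers are equivalence classes for connection by chains of curves of these families. We shrink $Z^0$ so that $Z^0$ and $\pi$ are smooth.

\begin{definition}
A {\sf link} of weight $w$ and direction $\Sigma\subset N_1(X)$, a linear subspace, is an irreducible closed set $\Gamma\subset X\times X$ of dimension at least $n+w$ such that $p_{1*}C-p_{2*}C\in\Sigma$ for every curve $C\subset\Gamma$.
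\end{definition}

We need three kinds of links.
\begin{itemize}
\item For an unsplit family $V$, the pairs of points lying on a curve of $V$ form a link, again denoted by $V$, of weight $-K_X\cdot V-1$ \cite[IV.2.6]{Ko2}. Its direction is $\mathbb R[V]$, since two sections of a ruled surface differ numerically by a multiple of a fiber.
\item For $\pi$ as above, with fiber $G$, the closure $\Gamma_\pi$ of $X^0\times_{Z^0}X^0$ is a link of weight $\dim G$. Its direction is $\langle[V^1],\dots,[V^h]\rangle$, since its pairs are joined by chains of bounded length.
\item For an elementary contraction of fiber type, the closure of the set of pairs in a general fiber $F$ is a link of weight $\dim F$, whose direction is spanned by the ray.
\end{itemize}

Given links $\Gamma_1,\dots,\Gamma_m$ and an irreducible closed set $T$, put
$$\C_T=\{(x_0,\dots,x_m)\mid x_0\in T,\ (x_{i-1},x_i)\in\Gamma_i\},\qquad \loc(\Gamma_1,\dots,\Gamma_m)_T=x_m(\C_T).$$
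The next lemma is a form of the estimates of \cite{BCDD} and \cite{ACO}.

\begin{lemma}\label{chain}
Let $w_i$ and $\Sigma_i$ be the weights and directions, and assume that the sum of the $\Sigma_i$ is direct.
\begin{itemize}
\item[(a)] Every component of $\C_T$ has dimension at least $\dim T+\sum w_i$, and $(x_0,x_m)$ is finite on $\C_T$.
\item[(b)] If $N_1(T)\cap\bigoplus\Sigma_i=0$, then $x_m$ is finite on $\C_T$. For every curve $C\subset\C_T$, the class $x_{j*}C$ is then the projection of $x_{m*}C$ to $N_1(T)\oplus\Sigma_1\oplus\dots\oplus\Sigma_j$.
\end{itemize}
\end{lemma}

\pf The bound is obtained by adding codimensions in the smooth variety $X^{m+1}$. For a curve $C\subset\C_T$ we have $x_{j*}C=x_{0*}C+s_1+\dots+s_j$ with $s_i\in\Sigma_i$. This proves the last assertion. It also shows that a curve contracted by the map in (a) or (b) would be contracted by every $x_j$, which is absurd. \qed

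\medskip
If $V$ is unsplit and $T\subset\loc(V)$, then $T$ lies in an irreducible closed set $T'$ which is a union of curves of $V$ meeting $T$. We say that $T'$ is obtained by {\sf sweeping} $T$ with $V$. It satisfies $N_1(T')\subset N_1(T)+\mathbb R[V]$.

\section{Rational curves of small degree}\label{short}

From now on $X$ satisfies the hypotheses of theorem \ref{main}, $n=\dim X$ and $\rho=\rho_X$. A rational curve is {\sf short} if its anticanonical degree is less than $2r$. Short curves form finitely many families, all unsplit.

A {\sf tower} is a sequence $V^1,\dots,V^h$ of short families such that, for every $i$, the general fiber $G_{i-1}$ of the rc$(V^1,\dots,V^{i-1})$-fibration meets a curve of $V^i$ not contained in it. Here $G_0$ is a point. If $G_h\ne X$, the hyperplane sections of $Z^0$ give a linear system on $X$ without fixed components and without base points in $X^0$. We call its class $H$ the {\sf divisor of the tower}. It is zero on the $V^i$, and positive on every curve which meets $X^0$ and is not in a fiber.

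Hence the classes of a tower are independent and span $N_1(G_h)$, and $G_h=X$ exactly when $h=\rho$. Let $c_i$ be the codimension of $\loc(V^i)$. For $x\in\loc(V^i)$ we have $\dim\loc(V^i)_x\ge-K_X\cdot V^i-1+c_i$, so lemma \ref{chain} gives
\begin{equation}\label{tower}
\dim G_i-\dim G_{i-1}\ \ge\ -K_X\cdot V^i-1+c_i\ \ge\ r-1+c_i .
\end{equation}
Independent covering short families form a tower in any order. We fix a maximal set $V^1,\dots,V^k$ of such families, and put $J=\{1,\dots,k\}$ and $\ell_j=[V^j]$.

\begin{lemma}\label{nef}
The divisor $H$ of a tower of length $\rho-1$ is nef, and $G_{\rho-1}$ is a general fiber of the contraction that it defines.
\end{lemma}

\pf The locus of an $H$-negative extremal ray lies in $X\setminus X^0$ and has codimension at least two. A component $F$ of one of its fibers has therefore dimension at least $r+1$. Then $\loc(\Gamma_\pi)_F\subset X\setminus X^0$ has dimension at least $r+1+(\rho-1)(r-1)\ge n$, a contradiction. The second assertion follows from the positivity of $H$ on the curves leaving $G_{\rho-1}$. \qed

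\medskip
The following lemma is obtained in \cite{OAI} without the condition on $\Sigma$. We adapt the trace argument given there so as to control the order of the classes.

\begin{lemma}\label{quantum}
Let $\Sigma\subset N_1(X)$ be a rational subspace of codimension $m$. There is a basis $\gamma_1,\dots,\gamma_\rho$ of $N_1(X)$, with $\gamma_1,\dots,\gamma_m$ independent modulo $\Sigma$, such that the pairs of points joined by a chain of genus zero stable maps of classes $\gamma_1,\dots,\gamma_\rho$, in this order, form a nonempty set of dimension at least $n+\sum(-K_X\cdot\gamma_i-1)$.
\end{lemma}

\pf Let $S_\gamma$ be the operator on the even cohomology of $X$ defined by the two-point Gromov--Witten invariants of class $\gamma\neq0$. It is induced by an algebraic cycle of dimension $n-K_X\cdot\gamma-1$ on $X\times X$, supported on the pairs joined by a stable map of class $\gamma$. By composition of correspondences, it is enough to find a basis as above with $S_{\gamma_1}\cdots S_{\gamma_\rho}\ne0$.

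Choose a rational basis $D_1,\dots,D_\rho$ of $N^1(X)$ whose first $m$ elements span $\Sigma^\perp$. Quantum multiplication by $D_j$ is given by
$$A_j=(D_j\cup\,\cdot\,)+\sum_\gamma(D_j\cdot\gamma)\,q^\gamma S_\gamma .$$
These are commuting matrices over the algebraic closure $\mathbb K$ of $\mathbb C(q)$. By \cite[Proposition 4.1]{OAI} they have a joint eigenvalue $(\lambda_1,\dots,\lambda_\rho)$ whose entries are algebraically independent over $\mathbb C$. Thus $\det(\partial_i\lambda_j)\ne0$, where $\partial_i$ is the derivation with $\partial_iq^\gamma=(D_i\cdot\gamma)q^\gamma$. Let $p$ be the projector onto the corresponding generalized eigenspace.

Take anticommuting variables $e_1,\dots,e_\rho$, and put $A=\sum A_je_j$ and $\theta_i=\partial_iA$. Since $A^2=0$, the graded commutator with $A$ is a differential, and the $\theta_i$ are cocycles. A change of basis $g$ over $\mathbb K$ replaces $\theta_i$ by $g^{-1}(\theta_i+[A,(\partial_ig)g^{-1}])g$. The functional $\tr(p\,\cdot)$ kills coboundaries, because $p$ commutes with the $A_j$. Hence $\tr(p\,\theta_1\cdots\theta_\rho)$ may be computed in a basis in which $p$ and the $A_j$ are triangular:
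$$\tr(p\,\theta_1\cdots\theta_\rho)=\operatorname{rk}(p)\det(\partial_i\lambda_j)\,e_1\cdots e_\rho\ne0 .$$
By the same computation, permuting the $\theta_i$ multiplies this by the sign. We now antisymmetrize in $\theta_1,\dots,\theta_m$ and expand in the original basis. The result is nonzero, and the term indexed by $(\gamma_1,\dots,\gamma_\rho)$ is a multiple of
$$\det(D_i\cdot\gamma_j)_{i,j\le m}\ \det(D_i\cdot\gamma_j)_{i,j\le\rho}\ \tr(p\,S_{\gamma_1}\cdots S_{\gamma_\rho}).$$
Any nonzero term gives the required basis. \qed

\begin{proposition}\label{many}
We have $k\ge\rho-2$. If $k=\rho-2$, then $V^1,\dots,V^k$ extends to a tower of length $\rho$ with $c_{\rho-1}=c_\rho=1$, and equality holds throughout \eqref{tower}.
\end{proposition}

\pf Extend $V^1,\dots,V^k$ to a maximal tower $V^1,\dots,V^h$; then $c_i\ge1$ for $i>k$. If $h=\rho$, the statement follows by summing \eqref{tower}. So assume $m=\rho-h\ge1$. Let $\pi$ be the fibration, $G$ its general fiber and $\Sigma=N_1(G)$. By maximality we may assume that every short curve meeting $X^0$ lies in a fiber.

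By \cite[Theorem 2.1]{KMM} some rational curve meets $G$ and is not contained in it. Take such a curve $C$ of least degree. Its deformations through a point of $C\cap G$ cannot break, since one of the components would again meet and leave $G$. As $C$ is not short, they cover an irreducible closed set $T$ with
$$\dim T\ge2r-1,\qquad N_1(T)=\mathbb R[C],\qquad [C]\notin\Sigma .$$
If $m=1$, then $n\ge\dim T+\dim G\ge\rho(r-1)+r+\sum c_i$. Hence all $c_i$ vanish and $k=\rho-1$. We show that $m\ge2$ is impossible.

\smallskip
{\bf Step 1.} Apply lemma \ref{quantum} to $\Sigma$. If some $\gamma_i$ had degree at least $2r$, then $\sum(-K_X\cdot\gamma_j-1)\ge n$. Any two points would then be joined by a chain, and the other $\gamma_j$ would have degree $r$. Taking both ends in $X^0$ we would get $\gamma_j\in\Sigma$ for all $j\ne i$, against $m\ge2$.

So all the degrees are less than $2r$, and the stable maps are birational onto short curves, apart from contracted components. We obtain short families $W^1,\dots,W^m$, forming a basis modulo $\Sigma$, whose space of chains is nonempty. Call an ordering of these families {\sf admissible} if it has this property. The loci $E_i=\loc(W^i)$ lie in $X\setminus X^0$.

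\smallskip
{\bf Step 2.} {\it The $E_i$ are divisors which meet pairwise, and all orderings are admissible.}

For an admissible ordering $W^1,\dots,W^m$, let $\C$ be a component of the space of chains of $W^1,\dots,W^m,\Gamma_\pi$. It has dimension at least $n+\rho(r-1)\ge2n-2$ and maps finitely to $E_1\times(X\setminus X^0)$. So $E_1$ is a divisor and each of its points starts a chain. Reversing the order, $E_m$ is a divisor too. It misses $G$, so it is zero on $\Sigma$ and contains every curve of $V^1,\dots,V^h$ which meets it. Therefore
\begin{equation}\label{onto}
\C\longrightarrow E_1\times E_m\quad\text{is finite and surjective.}
\end{equation}
The classes of covering short families lie in $\Sigma$. By lemma \ref{disjoint}, two prime divisors which are zero on $\Sigma$ must meet. Starting from a point of $E_m\cap E_1$, we see that $W^m,W^1,\dots,W^{m-1}$ is admissible. So all cyclic shifts are admissible, and the $E_i$ are divisors which meet pairwise. If $m\ge3$, a point of $E_1\cap E_3$ ends a chain of $W^2,W^1$ and starts one of $W^3,\dots,W^m$. Thus we may also exchange the first two families, and these moves generate all permutations.

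\smallskip
{\bf Step 3.} {\it If $i\ne j$ and $x\in E_j$, then $\dim(\loc(W^j)_x\cap E_i)\le r-1$. In particular $E_i\cdot W^j>0$.}

Order the families as $W^j,W^i,\dots$. The chains of $W^i,\dots,\Gamma_\pi$ starting at any given point of the divisor $E_i$ form a family of dimension at least $(\rho-1)(r-1)+1\ge n-r$. The chains of $W^j,W^i,\dots,\Gamma_\pi$ starting at $x$ map finitely to $X\setminus X^0$, and the bound follows. Now take $x\in E_i\cap E_j$. Since $\dim\loc(W^j)_x\ge r$, some curve of $W^j$ through $x$ is not contained in $E_i$.

\smallskip
{\bf Step 4.} {\it The $E_i$ form a basis of $\Sigma^\perp$.}

Let $M_1,\dots,M_m$ be the basis of $\Sigma^\perp$ dual to the $[W^l]$, and fix $i$. For $j\ne i$ order the families as $W^j,\dots,W^i$ and choose $x\in E_j$. By \eqref{onto} there is a complete irreducible family of chains starting at $x$ whose end point map $\epsilon$ is finite onto $E_i$. By lemma \ref{chain} (b) we have $\epsilon^*M_j\equiv x_1^*M_j$, and by step 3 the image of $x_1$ has dimension less than $r$. So every intersection product of divisors which contains $M_j^r\cdot E_i$ vanishes.

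Put $D=\sum_l(-K_X\cdot W^l)M_l$. In the same way $\epsilon^*D\equiv x_m^*(-K_X)$, so $D$ is nef on $E_i$. It is ample on $\loc(W^j,\dots,W^i)_x\subset E_i$, which has dimension at least $m(r-1)+1$. Hence some monomial of degree $m(r-1)+1$ in the $M_l$, completed by a power of $-K_X$, is nonzero on $E_i$. One of its exponents is at least $r$, and it must be that of $M_i$. This product is then zero on $E_j$ for all $j\neq i$. So the $E_i$ are independent.

\smallskip
{\bf Step 5.} As $[C]\notin\Sigma$, some $E_i$ is nonzero on $C$, and so meets $T$. Suppose that $M_j\cdot C\ne0$ for some $j\ne i$. Apply lemma \ref{chain} to $T$, to the families other than $W^j$ beginning with $W^i$, and to $\Gamma_\pi$. We get a subset of $X\setminus X^0$ of dimension at least $2r-1+(\rho-1)(r-1)\ge n$, which is absurd. So $[C]$ is a nonzero multiple of $[W^i]$ modulo $\Sigma$. By step 3, $E_j\cdot C\ne0$ for $j\ne i$. The same argument then makes $[C]$ a multiple of $[W^j]$ modulo $\Sigma$, a contradiction. \qed

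\section{The cone of curves}\label{conesec}

An extremal ray is a {\sf blow-down} ray if its contraction is the blow-up of a manifold along a smooth subvariety of codimension $r+1$. For such a ray, labelled $a$, we denote by $E_a$ the exceptional divisor, by $F_a\simeq\proj^r$ any nontrivial fiber, and by $\ell_a$ the class of a line in $F_a$. For fivefolds, compare the following with \cite{CO1}.

\begin{proposition}\label{cone}
The cone $\cone(X)$ is simplicial, and every $\ell_j$, $j\in J$, spans an extremal ray.
\begin{itemize}
\item[(a)] If $k=\rho-1$, the remaining ray $a$ either is a blow-down ray or has a fiber of dimension $r+1$.
\item[(b)] If $k=\rho-2$, the remaining rays are blow-down rays. They can be labelled $a,b$ so that the contraction of all the rays but $a$ is equidimensional, with base of dimension $r$ and general fiber $G\simeq B_r\times(\proj^{r-1})^{k-1}$. The extremal lines of $G$ have classes $\ell_b$ and $\ell_j$, $j\in J$, and $E_b$ cuts on $G$ its exceptional divisor.
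\end{itemize}
\end{proposition}

\pf {\bf Case $k=\rho$.} By lemma \ref{nef}, applied to the towers which omit one family, the basis dual to the $\ell_j$ consists of nef classes.

\smallskip
{\bf Case $k=\rho-1$.} The divisor $H$ of $V^1,\dots,V^k$ is nef. Choose a curve class $\ell_a$ spanning an $H$-positive extremal ray. By lemma \ref{chain} the fibers of this ray have dimension at most $r+1$. If a component $F$ of a fiber has this dimension, then $X=\loc(V^1,\dots,V^k)_F$, in any order of the families.

Otherwise the ray is not of fiber type, because its general fiber would be covered by rational curves of degree at most $r+1<2r$. By proposition \ref{contr} it is a blow-down ray. The effective divisor $E_a$ is not a negative multiple of $H$, so it is positive on some $\ell_j$. In both cases, then, every point of $X$ lies in $\loc(V^1,\dots,V^k)_F$, in any order, for some fiber component $F$ with $\dim F\ge r$. The components of these loci have codimension at most one.

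Let $R$ be an extremal ray and $j\in J$. We show that the $j$-th coordinate of $R$ in the basis $\ell_a,\ell_1,\dots,\ell_k$ is nonnegative; as $H$ is nef, this suffices. If $R$ has a fiber of dimension at least two, then one of the above loci, with $V^j$ placed first, contains a curve of $R$. By lemma \ref{chain} (b) its projection $s\ell_a+s'\ell_j$ is effective, and $s'\ge0$ because $\ell_a$ is extremal. Otherwise, by proposition \ref{contr} (a), $R$ is spanned by a covering family of degree two, so it lies in $\langle\ell_1,\dots,\ell_k\rangle$. The divisor of the tower which omits $V^j$ is nonnegative on it, as required.

\smallskip
{\bf Case $k=\rho-2$.} Take the tower of proposition \ref{many}; we have $n=k(r-1)+2r$. Its first $\rho-1$ families give a nef divisor $H$ and a contraction $\pi:X\to Z$, with $\dim Z=r$ and general fiber $G$. The curves of $V^{\rho-1}$ in $G$ are not free, so $G$ is not homogeneous. By theorem \ref{mukai}, $G\simeq B_r\times(\proj^{r-1})^{k-1}$.

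The short curves of $G$ are its extremal lines. So their classes are the $\ell_j$ and $\ell_b=[V^{\rho-1}]$, and $E_b=\loc(V^{\rho-1})$ cuts on $G$ the exceptional divisor. We number $J$ so that $E_b\cdot\ell_1=1$ and $E_b\cdot\ell_j=0$ for $j>1$. Let $\sigma$ be the cone spanned by $\ell_b$ and the $\ell_j$.

Let $a$ be an $H$-positive extremal ray. Its fibers are finite over $Z$, so as above it is a blow-down ray, and every $F_a$ maps onto $Z$. Thus $E_a$ cuts a nonzero effective divisor on $G$ and is positive on one of the generators of $\sigma$.

\smallskip
{\it The map $\pi$ is equidimensional.} Let $K$ be a component of maximal dimension of a fiber. Sweeping cannot enlarge it, so it is covered by curves of each $V^j$, $j\in J$, and it meets $E_b$. Sweep a component of $K\cap E_b$ with $V^{\rho-1}$. Either $K$ contains a curve of class $\ell_b$, or we obtain another component of the same dimension which does. So we may assume that $K$ contains curves of all the generators of $\sigma$. Then $K$ meets some $F_a$, necessarily in a finite set, and $\dim K\le n-r$.

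\smallskip
{\it The face contracted by $\pi$ is $\sigma$.} Let $R$ be an extremal ray of this face outside $\sigma$; its locus misses $G$. A divisor missing $G$ is zero on $N_1(G)=H^\perp$, so $R$ is small and has a fiber component $F$ with $\dim F\ge r+1$. If $R\not\subset\langle\ell_1,\dots,\ell_k\rangle$, then $\loc(V^1,\dots,V^k)_F$ has dimension greater than $n-r$ and lies in a fiber of $\pi$, which is impossible. Otherwise, using $k-1$ families independent of $R$ and then sweeping with $V^1$, we find in a fiber of $\pi$ a variety $K$ which meets $E_b$, with $\dim K\ge k(r-1)+2$ and $N_1(K)\subset\langle\ell_1,\dots,\ell_k\rangle$. Then $\loc(V^{\rho-1})_K$ has dimension greater than $n-r$, again impossible.

The first of these two estimates also shows that the fibers of the ray $b$ have dimension at most $r$. So $b$ is a blow-down ray.

\smallskip
{\it The ray $a$ is unique.} The set $E_a\cap G$ meets every $F_a$, and $H$ is nef. Hence every curve of $E_a$ has class in $\sigma+\mathbb R_{\ge0}\ell_a$. If $a'$ is another $H$-positive extremal ray, $E_a$ therefore contains no curve of $a'$, and $E_a\cap E_{a'}=\emptyset$ since $r\ge2$. By lemma \ref{disjoint} both divisors are positive on one and the same $\ell_j$, so both meet all the fibers of its contraction. Rescale so that $H\cdot\ell_a=H\cdot\ell_{a'}$. Then $\ell_{a'}-\ell_a$ and its opposite both lie in $\sigma+\mathbb R\ell_j$. So $\ell_{a'}-\ell_a\in\mathbb R\ell_j$, contradicting extremality. \qed

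\section{Recognizing products}\label{recog}

Let $\ell_i$, $i\in S$, be the generators of $\cone(X)$ found above, and let $\varphi_i$ be their contractions. Let $L_i$ be the dual basis of $N^1(X)_{\mathbb Q}$; we do not yet know that these classes are integral. For $I\subset S$ let $\pi_I:X\to Z_I$ be the contraction of the rays {\it not} in $I$. We write $Z_i$, $Z_{ij}$ for $Z_{\{i\}}$, $Z_{\{i,j\}}$.

Riemann--Roch defines a polynomial $P(t)=\chi(X,\sum t_iL_i)$ with $P(0)=1$. Let $P_I$ be obtained by setting $t_i=0$ for $i\notin I$. Since $R\pi_{I*}\Ol_X=\Ol_{Z_I}$, this is the Hilbert polynomial of $Z_I$, and it has degree $\dim Z_I$. By Kodaira vanishing, $P$ computes $h^0$ of nef line bundles. We put $h_s(t)=\binom{t+s}{s}$.

For $j\in J$ let $f_j\ge r-1$ be the dimension of the general fiber of $\varphi_j$. We call $j$ a {\sf scroll} ray if $f_j=r-1$. In that case the general fiber is $\proj^{r-1}$ by proposition \ref{pn} (a), and $V^j$ is the family of its lines.

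A nonempty proper subset $I\subset S$ is {\sf good} if $\Exc(\varphi_i)$ dominates $Z_I$ for every $i\notin I$. The contraction $\pi_I$ is then quasi-elementary in the sense of \cite{Ca1}, where the first assertion below is proved. The second should be compared with \cite[Lemma 4.1]{NO}.

\begin{lemma}\label{product}
If $I$ is good, then $Z_I$ is locally factorial and Gorenstein. If moreover $X$ is not a product, then $-\pi_I^*K_{Z_I}\cdot\ell_i>-K_X\cdot\ell_i$ for some $i\in I$.
\end{lemma}

\pf Write $\pi:X\to Z$ for $\pi_I$. A prime divisor which does not dominate $Z$ is zero on the contracted rays, so it is the pullback of a prime Cartier divisor. Hence $Z$ is locally factorial. It has rational singularities \cite{Ko1}, so it is Gorenstein. Moreover $\pi^{-1}(\operatorname{Sing}Z)$ has codimension at least two. As $X$ is simply connected and $\pi$ has connected fibers, the smooth locus of $Z$ is simply connected.

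Suppose that the inequality fails for all $i\in I$. Then $-K_{X/Z}$ is nef, and defines a contraction $g:X\to W$ which is finite on the fibers of $\pi$. Let $C\subset Z$ be a general complete intersection curve and $X_C=\pi^{-1}(C)$. Then
$$H^1(X_C,K_{X_C}-K_{X/Z})=H^1(X_C,\pi^*K_C)\ne0 ,$$
so $-K_{X/Z}$ is not big on $X_C$, by Kawamata--Viehweg vanishing. The general fibers over $C$ have thus the same image under $g$. Two general points of $Z$ lie on such a curve, whence $\dim W=n-\dim Z$.

A general fiber $G'$ of $g$ is therefore finite onto $Z$, and $K_{G'}\equiv\pi^*K_Z|_{G'}$. So $G'\to Z$ has no ramification divisor. It is \'etale over the smooth locus, hence birational. The morphism $X\to Z\times W$ is then finite and birational, so it is an isomorphism. \qed

\begin{lemma}\label{zeros}
Let $j$ be a scroll ray and let $c$ be a blow-down ray.
\begin{itemize}
\item[(a)] $P$ is divisible by $h_{r-1}(t_j)$.
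\item[(b)] $P(D)=P(D-E_c)$ whenever $D\cdot\ell_c\in\{-1,\dots,-r\}$.
\item[(c)] If $E_c\cdot\ell_j=1$, then $P|_{t_j=0}$ is divisible by $h_r(t_c)$, and $P|_{t_c=0}$ by $h_{2r-1}(t_j)$.
\item[(d)] If $\dim Z_c\le r+1$, then $E_c\cdot\ell_j\le1$.
\end{itemize}
\end{lemma}

\pf (a) Let $U\to V$ be the universal $\proj^1$-fibration over a projective resolution of $V^j$. Put $M=U\times_VU$, with diagonal $\Delta$, evaluation maps $e_1,e_2:M\to X$, and relative canonical classes $\omega_1,\omega_2$ of the two factors. The class $2\Delta+\omega_1+\omega_2$ is trivial on the fibers over $V$ and on $\Delta$, so it is numerically trivial. For $D\in N^1(X)$, the class $e_i^*D+\frac12(D\cdot\ell_j)\omega_i$ comes from $V$ and does not depend on $i$. Hence the integral divisor $N=\Delta+\omega_1$ satisfies
$$e_2^*D\equiv e_1^*D+(D\cdot\ell_j)N .$$
In particular $N$ is $e_1$-nef. The general fiber of $e_1$ is the blow-up of $\proj^{r-1}$ at a point, and on it $N$ is the pullback of a hyperplane.

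Let $1\le u\le r-1$. The higher direct images of $K_M+uN$ under $e_1$ vanish by Kawamata--Viehweg, and its direct image is torsion free of rank zero. By Serre duality $\chi(M,e_1^*D-uN)=0$ for integral $D$, hence for all real $D$. The general fiber of $e_2$ is rational, so $Re_{2*}\Ol_M=\Ol_X$ \cite[Theorem 7.1]{Ko1}. Thus $P(D)=\chi(M,e_2^*D)=0$ whenever $D\cdot\ell_j=-u$.

(b) For integral $D$ the difference is $\chi(E_c,D)=0$. Integral classes are Zariski dense in these hyperplanes, as $E_c\cdot\ell_c=-1$.

(c) Put $e=E_c\cdot\ell_j$. If $D\cdot\ell_c=0$, then $P(D)=P(D+sE_c)$ for $0\le s\le r$. So $P|_{t_c=0}$ vanishes for
\begin{equation}\label{roots}
t_j=-u-se,\qquad1\le u\le r-1,\quad0\le s\le r .
\end{equation}
For $e=1$ this is the second assertion. The first is immediate from (a) and (b).

(d) Let $I=S\setminus\{c,j\}$ and let $\Phi$ be a general fiber of $\varphi_c(X)\to Z_I$. It is smooth, of dimension $d\le r-1+\dim Z_c\le2r$, and $-K_\Phi\equiv r(1+e)L_j$. By the Koszul complex, $\chi(\Phi,tL_j)$ is a multiple of an iterated difference of $P|_{t_c=0}$ in a direction coming from $Z_I$. So it has the roots \eqref{roots}.

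If $r\ge3$ and $e\ge2$, there are at least $3r-1>d$ such roots, which is impossible. If $r=2$ and $e\ge1$, the roots are $-1,-1-e,-1-2e$. By Serre duality the middle one is double when $d=4$. Hence $(-K_\Phi)^d=d!\,2^d(1+e)^2/(1+2e)$ with $d\in\{3,4\}$, and this is an integer only for $e=1$. \qed

\begin{lemma}\label{quot}
Assume that $X$ is not a product.
\begin{itemize}
\item[(a)] Let $I$ be a good set of scroll rays and write $P_I=Q_I\prod_{i\in I}h_{r-1}(t_i)$. Then $Q_I$ has a factor $t_i+\mu$ with $i\in I$ and $\mu\ge r$. Moreover $\dim Z_I\ge r|I|$.
\item[(b)] Let $\{i\}$ be good, with $-K_X\cdot\ell_i=r$ and $\nu=\dim Z_i\in\{r,r+1\}$. Suppose that $h_{\nu-1}$ divides $P_i$ and that $Z_i$ contains a prime divisor $D$ with $D\cdot L_i^{\nu-1}\le1$. Then $(Z_i,L_i)\simeq(\proj^\nu,\Ol(1))$. In particular this holds if $i$ is a scroll ray, $\{i\}$ is good and $\dim Z_i=r$.
\item[(c)] If $c$ is a blow-down ray and $P_c=h_r$, then $(Z_c,L_c)\simeq(\proj^r,\Ol(1))$.
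\item[(d)] Let $I=\{c,j\}$ be good, with $c$ a blow-down ray, $j$ a scroll ray and $E_c\equiv L_j-L_c$. Then $\dim Z_I\ge2r$.
\end{itemize}
\end{lemma}

\pf (a) By lemma \ref{product} there is $i\in I$ such that the integer $\kappa=-\pi_I^*K_{Z_I}\cdot\ell_i$ exceeds $r$. As $P_I$ vanishes for $t_i=-1$, Serre duality on $Z_I$ shows that it vanishes for $t_i=1-\kappa\le-r$. This gives the factor, and also $\deg Q_I>\deg Q_{I\setminus\{i\}}$. Nonempty subsets of $I$ are good, so $\deg Q_I\ge|I|$ by induction.

(b) Again $-K_{Z_i}\equiv\kappa L_i$ for an integer $\kappa>r$. If $\kappa>\nu$, the last root of $P_i$ is $1-\kappa$, so $L_i^\nu=\nu/(\kappa-1)$. Since $\kappa^\nu L_i^\nu$ is an integer, $L_i^\nu=1$. If $\kappa\le\nu$, then $\kappa=\nu$, the last root is $-\nu/2$ by Serre duality, and $L_i^\nu=2$. The divisor $D$ is Cartier, so $D\equiv sL_i$ for a positive integer $s$, and $sL_i^\nu\le1$. Hence $s=L_i^\nu=1$ and $P_i=h_\nu$, and proposition \ref{pn} (b) applies. For a scroll ray, take as $D$ the image of a general fiber of $\varphi_i$.

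(c) Here $\dim Z_c=r$ and $L_c^r=1$, so the finite map $F_c\to Z_c$ has degree one.

(d) Suppose $\dim Z_I\le2r-1$. By lemma \ref{zeros} (b) and (c), $P_I$ equals $h_{2r-1}(t_j-s)$ on the line $t_c=-s$, for $0\le s\le r$. These conditions determine $P_I/h_{r-1}(t_j)$, which has degree at most $r$. The Hilbert polynomial of $B_r$ satisfies them too, so it equals $P_I$. By Serre duality on $Z_I$ and on $B_r$, the polynomial $P_I$ is invariant under translation by $K_{Z_I}+r(L_c+L_j)$. It admits no nonzero translation, since it vanishes for $t_j=-1$ and is nonconstant for $t_j=0$. So $-K_{Z_I}\equiv r(L_c+L_j)$, against lemma \ref{product}. \qed

\section{Proof of theorem \ref{main}: contractions of fiber type}

In the next four propositions we assume that $X$ is not a product.

\begin{proposition}\label{fib}
If $k=\rho$, then $X$ is as in case (7) or (8).
\end{proposition}

\pf Put $\varepsilon=\sum_j(f_j-r+1)$. By lemma \ref{chain}, $\sum f_j\le n$, so $\varepsilon\le2$. There are at least $\rho-\varepsilon$ scroll rays. For a nonempty set $I\ne S$ of scroll rays, lemmas \ref{quot} (a) and \ref{chain} give
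$$r|I|\le\dim Z_I\le n-\sum_{l\notin I}f_l\le(r-1)|I|+2-\varepsilon .$$
If $\varepsilon>0$, the choice $|I|=\rho-\varepsilon$ gives a contradiction. So all rays are scroll rays, and the choice $|I|=\rho-1$ gives $\rho=3$ and $n=3r-1$.

Write $P=Q\prod h_{r-1}(t_i)$, with $\deg Q=2$. By lemma \ref{quot} (a), applied to pairs, at most one square $t_i^2$ occurs in $Q$. Say that $t_1^2$ and $t_3^2$ do not. By lemma \ref{quot} (a) and (b), $Z_1\simeq Z_3\simeq\proj^r$ and $Q_{13}=(1+t_1/r)(1+t_3/r)$. By Serre duality $Q$ is invariant under $t\mapsto(-r,-r,-r)-t$. This forces
$$Q=1+\frac1r\sum_it_i+\frac1{r^2}\sum_{i<j}t_it_j+\lambda t_2\Bigl(1+\frac{t_2}r\Bigr)$$
for some $\lambda$. In particular $P_2=h_r(t_2)(1+\lambda t_2)$.

If $\lambda=0$, then $Z_2\simeq\proj^r$ and $P$ is the Hilbert polynomial of a divisor of degree $(1,1,1)$ in $(\proj^r)^3$. By lemma \ref{finite} we are in case (7).

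Let $\lambda\ne0$. The variety $Z_{12}$ has dimension $2r$, and on it $L_1^rL_2^r=1$. So a general fiber of $Z_{12}\to Z_1$ maps onto a divisor of $Z_2$ of degree at most one. By lemma \ref{quot} (b), $Z_2\simeq\proj^{r+1}$ and $\lambda=1/(r+1)$. By lemma \ref{finite}, $Z_{12}$ and $Z_{23}$ are divisors of degree $(1,1)$. Thus $X$ maps finitely into a complete intersection of degrees $(1,1,0)$ and $(0,1,1)$, whose Hilbert polynomial is $P$ by the Koszul complex. As $L_1^rL_2^{r-1}L_3^r=1$, the same lemma gives case (8). \qed

\section{Proof of theorem \ref{main}: the remaining cases}

\begin{proposition}\label{big}
If $k=\rho-1$ and a fiber of $\varphi_a$ has a component $F$ of dimension $r+1$, then $X$ is as in case (1).
\end{proposition}

\pf By lemma \ref{chain}, $r+1+\sum f_j\le n$. So all $j\in J$ are scroll rays and $n=r+1+k(r-1)$. Fix $j$, and let $T$ be a component of the locus obtained from $F$ with the families $V^l$, $l\ne j$. Then $\dim T\ge n-r+1$, the map $\varphi_j$ is finite on $T$, and $\loc(V^j)_T=X$. A fiber of $\varphi_j$ is thus a finite union of sets $\loc(V^j)_x$ with $x\in T$. Each of its components meets $T$, and so has dimension at most $r-1$.

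By proposition \ref{contr} (c), $\varphi_j$ is a smooth $\proj^{r-1}$-fibration over a Fano manifold of pseudoindex at least $r$. The argument can be repeated on the base, with the image of $F$. We find that $Z=Z_a$ is a Fano manifold of dimension $r+1$, and that each $X_j=Z_{aj}\to Z$ is a smooth $\proj^{r-1}$-fibration. The fibers of $X\to Z$ are $(\proj^{r-1})^k$ by theorem \ref{mukai}, so $X=X_1\times_Z\dots\times_ZX_k$.

Lemma \ref{product} with $I=S\setminus\{j\}$ shows that $K_{X_j/Z}$ is positive on the curves of $F$. Let $u:\proj^1\to Z$ be the normalization of a rational curve. Write $u^*X_j=\proj(\F_j)$, where $\F_j$ is nef and has a trivial summand. Since $F$ maps onto $Z$, the bundle $\F_j$ is not trivial. The trivial summands define a lift of $u$ to $X$, whence
$$\deg u^*(-K_Z)\ \ge\ r+\sum_j\deg\F_j\ \ge\ r+k\ \ge\ r+2 .$$
So $Z\simeq\proj^{r+1}$, $k=2$, and $\deg\F_j=1$ on every line. The Brauer group of $\proj^{r+1}$ is trivial, and uniform bundles of rank $r$ on it split \cite[I.3.2.3]{OSS}. Hence $X_j\simeq\proj(\Ol^{\oplus r-1}\oplus\Ol(1))$. \qed

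\begin{proposition}\label{one}
If $k=\rho-1$ and $a$ is a blow-down ray, then $X$ is as in case (5) or (6).
\end{proposition}

\pf By lemma \ref{chain} we have $\dim Z_a\le r+1$ and $r+\sum f_j\le n$. Suppose that some ray in $J$ is not a scroll ray. Then it is the only such ray, $n=r+\sum f_l$, and there is a scroll ray $j$. If $E_a\cdot\ell_l>0$ for some $l\in J\setminus\{j\}$, then $\{j\}$ is good, and the fibers of $\pi_j$ have dimension at least $r+\sum_{l\ne j}f_l$. So $\dim Z_j\le r-1$, against lemma \ref{quot} (a). Otherwise $E_a\equiv L_j-L_a$ by lemma \ref{zeros} (d), and $\dim Z_{aj}\le n-\sum_{l\ne j}f_l=2r-1$, against lemma \ref{quot} (d).

So all $j\in J$ are scroll rays, and $E_a\cdot\ell_j\in\{0,1\}$. The polynomial $P_J$ has degree $n\le k(r-1)+r+1$. By lemma \ref{zeros} (c), only one $j$ has $E_a\cdot\ell_j=1$, say $j=1$. Then $E_a\equiv L_1-L_a$ and
$$P_J=h_{2r-1}(t_1)\prod_{j>1}h_{r-1}(t_j)\cdot\Bigl(1+\sum_{j\in J}\lambda_jt_j\Bigr).$$
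The set $J\setminus\{1\}$ is good. Lemma \ref{quot} (a) and (b) give $k=2$, $Z_2\simeq\proj^r$ and $\lambda_2=1/r$. On the manifold $X'=Z_J$ we have $-K_{X'}\equiv2rL_1+rL_2$, so $\lambda_1=1/(2r)$ by Serre duality.

By lemma \ref{zeros} (c), $h_r$ divides $P_a$. So $Z_a$ is $\proj^r$ or $\proj^{r+1}$, with $L_a=\Ol(1)$: in the first case use lemma \ref{quot} (c), in the second lemma \ref{quot} (b) with the image of $F_a$. Therefore $L_1=E_a+L_a$ is integral, and $P_1=h_{2r}$ gives $Z_1\simeq\proj^{2r}$. By lemma \ref{finite}, $X'$ is a smooth divisor of degree $(1,1)$ in $\proj^r\times\proj^{2r}$, that is, $X'\simeq X_\Pi$.

As $L_1-E_a$ is spanned, the center of $\varphi_a$ is, as a set, the inverse image of a linear subspace $\Lambda'\subset\proj^{2r}$ of codimension $h^0(L_a)$. This center is smooth and irreducible of dimension $2r-2$. If $\dim\Lambda'=r-2$, it must be $\proj^r\times\Lambda'$. Then $\Lambda'\subset\Pi$, which is case (5). If $\dim\Lambda'=r-1$, it is a smooth divisor of degree $(1,1)$ in $\proj^r\times\Lambda'$. Then $\Lambda'\cap\Pi=\emptyset$, which is case (6). \qed

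\begin{proposition}\label{two}
If $k=\rho-2$, then $X$ is as in case (2), (3) or (4).
\end{proposition}

\pf We keep the notation of proposition \ref{cone} (b). All $j\in J$ are scroll rays, and $E_b\equiv L_1-L_b+yL_a$ for an integer $y$.

Suppose that there is $j\in J\setminus\{1\}$. If $E_a$ dominates $Z_j$, then $\{j\}$ is good. Every fiber of $\pi_j$ contains some $F_a$, hence meets $G$. So $Z_j=\pi_j(G)$ has dimension $r-1$, against lemma \ref{quot} (a). Otherwise $E_a$ is zero on $\ell_b$ and on $\ell_l$ for $l\in J\setminus\{j\}$, so $E_a\equiv L_j-L_a$ by lemma \ref{zeros} (d). The set $\{a,j\}$ is good and $\dim Z_{aj}=r+\dim\pi_{aj}(G)=2r-1$, against lemma \ref{quot} (d).

Thus $J=\{1\}$, $n=3r-1$ and $\dim Z_{ab}=2r$. Write $E_a\equiv eL_1+xL_b-L_a$, with $e\in\{0,1\}$. By lemma \ref{zeros} (c), $h_r(t_b)$ divides $P_{ab}$.

If $e=1$, the same lemma gives $P_{ab}=h_r(t_a)h_r(t_b)$. By lemma \ref{quot} (c), $Z_a\simeq Z_b\simeq\proj^r$, and so $Z_{ab}\simeq\proj^r\times\proj^r$.

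If $e=0$, then $x\ge1$. By lemma \ref{zeros} (b), $P_b$ vanishes at $-u-sx$ for $1\le u\le r$ and $0\le s\le r$. As $\deg P_b\le2r$, we get $x=1$ and $P_b=h_{2r}$. Moreover $P(-uL_a)=P(-uL_a-E_a)=0$ for $1\le u\le r$, so $Z_a\simeq\proj^r$. Then $L_b=E_a+L_a$ is integral, and $Z_b\simeq\proj^{2r}$.

In both cases $L_a$ and $L_b$ are spanned line bundles, and $L_1$ is integral.

\smallskip
{\bf Case a)} $E_a=E_b$. Then $e=1$ and $E_a\equiv L_1-L_a-L_b$. Every component of a fiber of $\varphi_1$ meets $E_a$, hence meets one of the $2r$-dimensional varieties $\varphi_b^{-1}(\varphi_b(F_a))$. Since $\varphi_1$ is finite on these, it is equidimensional. By proposition \ref{pn} (c), $X=\proj(\F)$ for a nef bundle $\F$ on $\proj^r\times\proj^r$ with tautological class $L_1$. The canonical bundle formula gives $\det\F=\Ol(1,1)$.

The divisor $E_a$ defines a nonzero map $\Ol(1,1)\to\F$. On a line in a fiber of either projection, $\F$ is $\Ol(1)\oplus\Ol^{\oplus r-1}$, so on such a line the map vanishes identically or nowhere. Hence it has no zeros. Its cokernel is trivial on all these lines, so it is trivial. The extension splits, and we are in case (4).

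\smallskip
{\bf Case b)} $E_a\ne E_b$. Then $x,y\ge0$. The manifold $X'=\varphi_b(X)$ is equidimensional over $Z_a=\proj^r$, with general fiber $\proj^{2r-1}$. So $X'=\proj(\F)$ for a nef bundle $\F$ of rank $2r$ with tautological class $L_1$. From $-K_{X'}\equiv2rL_1+r(1+y)L_a$ we get $c_1(\F)=1-ry$. Hence $y=0$ and $c_1(\F)=1$.

By \cite{PSW}, such a bundle is $\Ol(1)\oplus\Ol^{\oplus2r-1}$ or $T\proj^r(-1)\oplus\Ol^{\oplus r}$. The class $(e+x)L_1-L_a\equiv E_a+xE_b$ is effective, so $L_1$ is big. This excludes the second bundle, and $X'\simeq X_\Lambda$.

As $L_1-E_b=L_b$ is spanned, the center of $\varphi_b$ is the inverse image of a linear subspace $\Lambda'\subset\proj^{3r-1}$. It is irreducible of dimension $2r-2$. If $\Lambda'\subset\Lambda$, then $\dim\Lambda'=r-2$, which is case (2). Otherwise $\dim\Lambda'=2r-2$, and irreducibility forces $\dim(\Lambda\cap\Lambda')\le r-3$. So $\Lambda$ and $\Lambda'$ span $\proj^{3r-1}$, which is case (3). \qed

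\medskip
{\bf Proof of theorem \ref{main}.}\quad The classification follows from propositions \ref{many}, \ref{cone}, \ref{fib}, \ref{big}, \ref{one} and \ref{two}.

For the converse we exhibit three spanned line bundles $M_1,M_2,M_3$ on each manifold of the list. In (1) and (4) take the tautological bundles and the hyperplane bundles of the base. In (7) and (8) take the hyperplane bundles of the factors. For the blow-ups take the pullback of $\Ol_{\proj^r}(1)$, the pullback $L$ of the hyperplane bundle of $\proj^{3r-1}$ or $\proj^{2r}$, and $L-E$, where $E$ is the last exceptional divisor.

The $M_i$ form a basis of the Picard group. In (7) and (8) this holds because the projection which forgets the first factor is a $\proj^{r-1}$-bundle outside a subset of codimension at least two in $X$. Their sum is ample, any two of them vanish on a common curve, and $-K_X=r(M_1+M_2+M_3)$. So $X$ is Fano of index $r$, and the $M_i$ span its nef cone. A direct computation gives
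$$M_1^{r-1}M_2^rM_3^r=M_1^rM_2^{r-1}M_3^r=M_1^rM_2^rM_3^{r-1}=1 .$$
If $X$ were a product, one $M_i$ would come from a factor of Picard number one and the other two from the second factor. The first factor would then have both dimension $r-1$ and dimension $r$, which is absurd. \qed

\end{document}
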